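\documentclass[a4paper,11pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Capacity and Price Competition with Congestion:\\
A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider markets in which each firm selects a capacity and a capped price,
and a fixed volume of customers responds with a Wardrop equilibrium under
linear congestion costs. Harks and Schedel proved that every such game has an
essentially unique pure Nash equilibrium (PNE). Their existence proof combines
a continuity analysis, a characterization of all best responses, and a theorem
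of McLennan, Monteiro and Tourky on discontinuous games.

We give a short, elementary proof of the same result. The equilibrium is written
down in terms of the root of one monotone scalar equation, and all deviations are
ruled out by one tangent inequality and completing a square. Uniqueness follows
by testing two deviations. Only one-variable calculus is used.
\end{abstract}

\section{Introduction}
We consider firms that sell a congestible service, such as the use of a toll
road. Each firm decides how much capacity to build and what price to charge,
and the firms make these decisions at the same time. Every customer then picks
a firm at which price plus congestion is smallest.

Harks and Schedel~\cite{HS19} analyzed this game for \emph{inelastic demand},
linear congestion functions and firm-specific price caps. They showed that a PNE
always exists, and that it is unique except for the prices of firms that build
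nothing. Existence is the delicate part. Profits are discontinuous, they are not
quasiconcave, and a firm whose rivals have no capacity has no best response.

In this article, we show that none of these difficulties has to be confronted.
One can name the equilibrium and check it in a few lines.

\subsection{Related Work}
Johari, Weintraub and Van Roy~\cite{JWVR10} proved existence and uniqueness
results for elastic demand, obtaining existence from Kakutani's theorem. For
inelastic demand, their existence result concerns homogeneous firms, where they
verify the symmetric candidate directly (see the account in~\cite{HS19}).

The heterogeneous case with price caps is due to Harks and
Schedel~\cite[Theorems~4.6 and~5.7]{HS19}; see also the journal
version~\cite{HS24} and the thesis~\cite{Schedel21}. Statement numbers below
refer to~\cite{HS19}. They determine where the profits are continuous, describe
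the best responses through two auxiliary optimization problems, and show that the
game is $C$-secure at every non-equilibrium profile. Existence then follows from
the theorem of McLennan, Monteiro and Tourky~\cite{MMT11}, which strengthens that
of Reny~\cite{Reny99}. We are not aware of another proof. For uniqueness, they
adapt the approach of~\cite{JWVR10}: they derive KKT conditions and compare
equilibria according to which firms are active and which caps bind.

Several of our ingredients come from earlier work. The optimal division of a
customer's cost into price and delay appears, as two separate cases,
in~\cite[Lemma~3.4]{HS19}. Without caps, it reflects the constant
volume-to-capacity ratio observed by Xiao, Yang and Han~\cite{XYH07}. The two
branches of our function $1-\sigma_i$ are the functions $\Gamma_i^1,\Gamma_i^2$
of~\cite[Lemma~5.2]{HS19}, where our scalar equation occurs as a necessary
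condition for given sets of active and capped firms. Reducing an equilibrium
problem to the requirement that shares sum to one is the share function method of
Cornes and Hartley~\cite{CH05}, which has its roots in Selten~\cite{Selten70} and
Szidarovszky and Yakowitz~\cite{SY77}. Finally, our
estimate~\eqref{eq:rivals} expresses the concavity of a firm's residual demand,
which also underlies the existence proof of Harks, Schr\"oder and
Vermeulen~\cite{HSV19} for pure price competition. All facts that we need are
proved below.

\subsection{Our Results and Proof Techniques}
We reprove existence (Theorem~\ref{theo:existence}) and essential uniqueness
(Theorem~\ref{theo:uniqueness}) for all instances of the model in~\cite{HS19}.
The new step is a direct proof that the scalar equation is \emph{sufficient} for
an equilibrium. We bound the profit per customer by a tangent
(Lemma~\ref{lemma:tangent}), which treats binding and non-binding caps together.
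As a result, at the candidate profile there is for each firm~$i$ a number
$\lambda>0$ such that the firm earns $\lambda x_i^2$, where $x_i$ is its volume of
customers, while any deviation attracting volume $x_i'$ earns at most
\[
\lambda x_i^2-\lambda(x_i-x_i')^2 .
\]
This replaces the continuity theorem, the best response characterization and the
$C$-security argument. Since the equation is stated over \emph{all} firms and has
a single root, the uniqueness proof needs no comparison between sets of active or
capped firms. For completeness, we also recover the inefficiency result
of~\cite{HS19} (Theorem~\ref{theo:quality}).

\section{Model}
A \emph{capacity and price competition game} has firms $N=\{1,\dots,n\}$,
$n\ge2$, with parameters $a_i,\gamma_i,C_i>0$ and $b_i\ge0$. Firm~$i$ chooses a
capacity $z_i\ge0$ and a price $p_i\in[0,C_i]$. When it serves a volume $x_i$ of
customers, its congestion is $\ell_i(x_i,z_i)=a_ix_i/z_i+b_i$ if $z_i>0$, and
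$\ell_i(x_i,0)=\infty$. For $z\neq0$, the \emph{Wardrop flow} is the vector
$x\ge0$ with $\sum_jx_j=1$ for which there is a number $K$, the \emph{routing
cost}, such that $\ell_j(x_j,z_j)+p_j\ge K$ for all $j$, with equality if $x_j>0$.
The profit of firm~$i$ is $\Pi_i=p_ix_i-\gamma_iz_i$. For $z=0$, all profits are
zero. A profile is a \emph{PNE} if no firm can raise its profit by changing its
own capacity and price.

We rescale capacities by setting
\[
w_i:=z_i/a_i,\qquad g_i:=a_i\gamma_i,
\]
and write profiles as $s=(w,p)$. Then $\Pi_i=p_ix_i-g_iw_i$, and the Wardrop
conditions read
\begin{equation}\label{eq:wardrop}
x_j=w_j\max\{0,K-b_j-p_j\}\quad(j\in N),\qquad \sum_{j\in N}x_j=1 .
\end{equation}
For $w\ne0$, the function $K\mapsto\sum_jw_j\max\{0,K-b_j-p_j\}$ is continuous,
zero for $K\le0$, unbounded, and strictly increasing where it is positive. Hence
\eqref{eq:wardrop} has exactly one solution $(x,K)$. If $x_i>0$, we call
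$t_i:=x_i/w_i>0$ the \emph{delay} of firm~$i$, and we have
\begin{equation}\label{eq:margin}
K=b_i+p_i+t_i,\qquad \Pi_i=x_i\Bigl(p_i-\frac{g_i}{t_i}\Bigr).
\end{equation}
We call $p_i-g_i/t_i$ the firm's \emph{margin}.

\section{Characterization of Margins and Shares}
This section provides the two lemmata on which both existence and uniqueness
rest. The first concerns a single firm, and the second the whole market.

\subsection{The Best Margin}
By~\eqref{eq:margin}, a firm facing routing cost $K$ divides $K-b_i$ into a price
and a delay. The best division uses delay $\sqrt{g_i}$, unless the cap forces a
longer one. Accordingly, for $K\in\R$ define
\[
T_i(K):=\max\{\sqrt{g_i},\,K-b_i-C_i\},\qquad
P_i(K):=\min\{K-b_i-\sqrt{g_i},\,C_i\},
\]
so that $b_i+P_i(K)+T_i(K)=K$. Note that $P_i(K)$ may be negative. Further, let
\[
m_i(K):=P_i(K)-\frac{g_i}{T_i(K)},\qquad
\theta_i(K):=\frac{g_i}{T_i(K)^2}\in(0,1].
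\]
We omit the argument $K$ when it is fixed.

\begin{lemma}\label{lemma:tangent}
For all $K\in\R$, $p\le C_i$ and $t>0$,
\[
p-\frac{g_i}{t}\;\le\;m_i(K)+\theta_i(K)\,(b_i+p+t-K),
\]
and the inequality is strict if $t\ne T_i(K)$.
\end{lemma}
\begin{proof}
Substituting $K=b_i+P_i+T_i$ and $g_i=\theta_iT_i^2$, the right side minus the
left side equals
\[
(1-\theta_i)(P_i-p)+\theta_i\,\frac{(t-T_i)^2}{t}.
\]
The first summand is nonnegative, because $\theta_i=1$ or $P_i=C_i\ge p$. The
second is nonnegative, and positive if $t\neq T_i$.
\end{proof}

\subsection{The Share Equation}
Define the \emph{share} of firm~$i$ at cost $K$ by
\[
\sigma_i(K):=1-\frac{g_i}{\max\{g_i,\;P_i(K)T_i(K)\}}\in[0,1).
\]
Thus $\sigma_i>0$ if and only if $P_iT_i>g_i$. In this case $P_i>0$ and
$P_iT_i=g_i/(1-\sigma_i)$.

\begin{lemma}\label{lemma:root}
There is exactly one $K^*\in\R$ with $\sum_{i\in N}\sigma_i(K^*)=1$.
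\end{lemma}
\begin{proof}
The continuous function $P_iT_i$ is affine with slope $\sqrt{g_i}$ up to
$K=b_i+C_i+\sqrt{g_i}$, and affine with slope $C_i$ from there on. Hence
$\sigma_i$ is continuous, zero for $K\le0$, strictly increasing where it is
positive, and tends to $1$ as $K\to\infty$. The sum of the shares inherits these
properties, with limit $n>1$. It therefore takes the value $1$ exactly once.
\end{proof}

\section{Existence of Equilibria}
We now write down an equilibrium. Define the profile $s^*=(w^*,p^*)$ by
\begin{equation}\label{eq:candidate}
W^*:=\Bigl(\sum_{j\in N}\sigma_j(K^*)T_j(K^*)\Bigr)^{-1},\qquad
w_i^*:=W^*\sigma_i(K^*),\qquad p_i^*:=\max\{0,P_i(K^*)\}.
\end{equation}
It is feasible, since $W^*>0$ and $P_i\le C_i$. The capacities in the original
units are $z_i^*=a_iw_i^*$.

\begin{theorem}\label{theo:existence}
The profile $s^*$ is a PNE. In particular, a PNE exists in every capacity and
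price competition game.
\end{theorem}
\begin{proof}
All functions are evaluated at $K^*$. If $w_j^*>0$, then $p_j^*=P_j$. Thus the
numbers
\[
x_j:=w_j^*T_j=w_j^*(K^*-b_j-p_j^*)\qquad(j\in N),
\]
which sum to one by the choice of $W^*$, solve~\eqref{eq:wardrop} with cost $K^*$.
Fix a firm~$i$, and put
\[
V:=\sum_{j\ne i}w_j^*=W^*(1-\sigma_i)>0,\qquad \lambda:=\theta_i/V>0 .
\]
We first show that
\begin{equation}\label{eq:current}
m_i\le\lambda x_i\qquad\text{and}\qquad \Pi_i(s^*)=\lambda x_i^2 .
\end{equation}
If $\sigma_i=0$, then $P_iT_i\le g_i$, so $m_i\le0$, while $w_i^*$, $x_i$ and
$\Pi_i(s^*)$ all vanish. If $\sigma_i>0$, then $\Pi_i(s^*)=x_im_i$ and
\[
m_i=\frac{P_iT_i-g_i}{T_i}
=\frac{g_i}{T_i}\cdot\frac{\sigma_i}{1-\sigma_i}
=\frac{g_i}{T_i}\cdot\frac{w_i^*}{V}=\lambda x_i .
\]
So \eqref{eq:current} holds in both cases.

Now let firm~$i$ deviate to any strategy $(w_i',p_i')$. As $V>0$, the new profile
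$s'$ has a Wardrop flow $x'$ with some cost $K'$. For every $j\ne i$,
\eqref{eq:wardrop} gives
\[
x_j'\ge w_j^*(K'-b_j-p_j^*)=x_j+w_j^*(K'-K^*).
\]
Summing over $j\neq i$ yields $1-x_i'\ge 1-x_i+V(K'-K^*)$, that is,
\begin{equation}\label{eq:rivals}
K'-K^*\le (x_i-x_i')/V .
\end{equation}
If $x_i'=0$, then $\Pi_i(s')\le0\le\Pi_i(s^*)$. Otherwise, we apply in turn
\eqref{eq:margin}, Lemma~\ref{lemma:tangent} with $p=p_i'$ and $t=x_i'/w_i'$, and
the bounds \eqref{eq:current} and~\eqref{eq:rivals}:
\[
\Pi_i(s')\le x_i'\bigl(m_i+\theta_i(K'-K^*)\bigr)
\le\lambda x_i'(2x_i-x_i')
=\lambda x_i^2-\lambda(x_i-x_i')^2\le\Pi_i(s^*).\qedhere
\]
\end{proof}

\section{Uniqueness of Equilibria}
In this section we show that $s^*$ is the only PNE, apart from the prices of firms
without capacity. Let $s=(w,p)$ be any PNE. Then $w\ne0$, since otherwise a firm
would gain by offering a tiny capacity at a fixed positive price. Let $x$ and $K$
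be the flow and cost of $s$, and let $W:=\sum_jw_j>0$. Throughout the section, all
functions are evaluated at $K$.

The first lemma tests a deviation that leaves the flow unchanged.

\begin{lemma}\label{lemma:price}
If $w_i>0$, then $p_i=P_i>0$ and $x_i=w_iT_i$.
\end{lemma}
\begin{proof}
Zero capacity earns zero, so $\Pi_i(s)\ge0$, which forces $x_i>0$. By
\eqref{eq:margin} and Lemma~\ref{lemma:tangent},
\[
0\le\Pi_i(s)=x_i(p_i-g_i/t_i)\le x_im_i .
\]
Hence $m_i\ge0$ and $P_i>0$, so the strategy $(x_i/T_i,\,P_i)$ is feasible. After
switching to it, $(x,K)$ still solves~\eqref{eq:wardrop}, and firm~$i$ earns
$x_im_i$. Since $s$ is a PNE, Lemma~\ref{lemma:tangent} must hold with equality.
Thus $t_i=T_i$, and $p_i=K-b_i-T_i=P_i$.
\end{proof}

The second lemma tests a small change of capacity.

\begin{lemma}\label{lemma:share}
For every $i\in N$, we have $w_i/W=\sigma_i$.
\end{lemma}
\begin{proof}
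If $P_i\le0$, then $\sigma_i=0$, and $w_i=0$ by Lemma~\ref{lemma:price}. So assume
$P_i>0$, and let firm~$i$ play $(w_i+\eps,P_i)$, where $|\eps|$ is small and
$w_i+\eps\ge0$. Put $\delta:=\eps T_i/(W+\eps)$, so that $T_j-\delta>0$ for all $j$.
By Lemma~\ref{lemma:price}, the volumes
\[
x_i'=(w_i+\eps)(T_i-\delta),\qquad x_j'=w_j(T_j-\delta)\quad(j\ne i)
\]
sum to $1+\eps T_i-(W+\eps)\delta=1$ and solve~\eqref{eq:wardrop} with cost
$K-\delta$. As $T_i-\delta=T_iW/(W+\eps)$, firm~$i$ earns
\[
\varphi(\eps)=(w_i+\eps)\Bigl(\frac{P_iT_iW}{W+\eps}-g_i\Bigr).
\]
Here $\varphi(0)=\Pi_i(s)$ and $\varphi'(0)=P_iT_i(1-w_i/W)-g_i$. If $w_i=0$, then
$\varphi'(0)\le0$, so $P_iT_i\le g_i$ and $\sigma_i=0$. If $w_i>0$, then
$\varphi'(0)=0$, so $P_iT_i>g_i$ and $w_i/W=1-g_i/(P_iT_i)=\sigma_i$.
\end{proof}

\begin{theorem}\label{theo:uniqueness}
Every PNE $s=(w,p)$ satisfies $w=w^*$, and $p_i=p_i^*$ whenever $w_i>0$. Thus any
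two PNE differ only in the prices of firms with zero capacity.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:share}, $\sum_i\sigma_i(K)=1$, so $K=K^*$ by
Lemma~\ref{lemma:root}. By Lemmata~\ref{lemma:price} and~\ref{lemma:share},
$1=\sum_jx_j=W\sum_j\sigma_jT_j$, so $W=W^*$. Hence $w_i=W^*\sigma_i=w_i^*$ for all
$i$, and Lemma~\ref{lemma:price} gives $p_i=P_i=p_i^*$ whenever $w_i>0$.
\end{proof}

\section{Quality of Equilibria}
We close by reading off the inefficiency of the equilibrium on the instances
of~\cite[Theorem~6.1]{HS19}. The \emph{social cost} of a profile is
$\sum_{i:z_i>0}(\ell_i(x_i,z_i)x_i+\gamma_iz_i)$ if $z\ne0$, and infinite otherwise.
By Theorem~\ref{theo:uniqueness}, it is the same for all PNE of a game.

\begin{theorem}\label{theo:quality}
Already for two firms, the ratio between the social cost of the PNE and the optimal
social cost is unbounded.
\end{theorem}
\begin{proof}
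Let $b_1=b_2=0$, $a_1=\gamma_1=C_1=1$ and $a_2=\gamma_2=C_2=M\ge1$. The capacities
$z=(1,0)$ have social cost $2$. At $K^*$, we have $\sigma_2=1-\sigma_1>0$, so
$P_2T_2>M^2$. Since $P_2\le M$, this gives $T_2>M=\sqrt{g_2}$, and hence
$K^*=T_2+M>2M$. The social cost of $s^*$ is therefore at least
$\sum_ix_i(K^*-p_i^*)\ge K^*-M>M$, and $M$ is arbitrary.
\end{proof}

\end{document}
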